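\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\title[Even spin curves of genus $4$]{A short proof that the moduli space
of genus $4$ even spin curves is rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\sI}{{\mathcal I}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mT}{{\mathbb T}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\GL}{\mathrm{GL}}
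\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Using the linear algebra of six points in the plane, we construct a
birational map between the moduli space of even spin curves of genus $4$
and the moduli space of curves of genus $4$. This gives an elementary
proof of the theorem of Takagi and Zucconi that the former is rational.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\mC$.

A \emph{theta characteristic} on a smooth projective curve $C$ is a
divisor class $\theta$ with $2\theta\sim K_C$. When $h^0(C,\theta)$ is
even, the pair $(C,\theta)$ is called an \emph{even spin curve}. Even
spin curves of genus $g\geq 2$ have an irreducible moduli space
$\sS_g^+$, which is finite over the moduli space $\sM_g$ of curves
(\cite{Cor}). The Scorza construction shows that $\sS_3^+$ is birational
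to $\sM_3$ (\cite{DK}), which is rational (\cite{Kat}). In the opposite
direction, $\sS_g^+$ is of general type as soon as $g\geq 9$
(\cite{Far}).

Takagi and Zucconi \cite{TZ} treated genus $4$ by means of sextic rational
curves on the quintic del Pezzo $3$-fold. Building on their earlier work,
and using flops and the classification of extremal contractions, they
identify a double cover of $\sS_4^+$ with the moduli space of a conic and
six points in $\mP^2$. They show that the covering involution lifts the
classical association of six points, and conclude that $\sS_4^+$ is
rational. We know of no other proof. Zucconi \cite{Zuc} has applied the
same method to a divisor of $\sS_4^+$, and Cottone and Russo \cite{CR}
have shown by means of contact curves that $\sS_4^+$ is unirational over
$\mathbb Q$.

We prove the rationality in the following form, which parallels the case
of genus $3$:

\begin{thm}\label{main}
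$\sS_4^+$ is birational to $\sM_4$, and it is rational.
\end{thm}

Here is the plan. Let $X_k$ be the quotient of the Grassmannian $G(3,6)$
by the finite group generated by the permutations of the coordinates of
$\mC^6$, their multiplications by $k$-th roots of unity, and the
involution $W\mapsto W^\perp$. We construct birational maps
\[
\sS_4^+\ \sim\ X_2\ \sim\ X_4\ \sim\ \sM_4\ \sim\ \mP^9/\fS_5\ \sim\ \mP^9 .
\]
In Section \ref{sec:six}, we obtain $X_2\sim X_4$ by rescaling the
coordinates; the reason behind it is the congruence $4\equiv -2 \pmod 6$.
In Section \ref{sec:spin}, we attach to a point of $X_2$ a determinantal
cubic surface and a quadric, whose intersection carries an ineffective
theta characteristic. In Section \ref{sec:rat}, we attach a point of $X_4$
to a form of bidegree $(3,3)$, and we finish with a short proof that
$\sM_4$ is rational. Nearly all the generality conditions are checked on
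one example, the six diagonals of the icosahedron. Apart from textbook
projective geometry and representation theory, we use only the
irreducibility of $\sS_4^+$, Sylvester's pentahedral theorem and the
no-name lemma. No result of \cite{TZ} is needed.

The idea of describing $\sS_4^+$ through six points and association is
due to Takagi and Zucconi. Bauer and Verra \cite{BV} had used six points
and cubic surfaces to study $3$-torsion line bundles in genus $4$.
Association and the determinantal equations of cubic surfaces are
classical (\cite{DO}, \cite[Chapter 9]{Dol}). The interpretation of a form
of bidegree $(3,3)$ as a pair of twisted cubics goes back to Coble
\cite{Cob}; see \cite{EHP} for the related pairs of Veronese surfaces.
The rationality of $\sM_4$ is a theorem of Shepherd-Barron \cite{SB}, and
we claim no novelty for the proof of it included here. What we believe to
be new is the chain $\sS_4^+\sim X_2\sim X_4\sim\sM_4$.

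We write $\mP(A)$ for the space of lines in a vector space $A$. Quotients
are taken up to birational equivalence. We use freely that a generically
injective rational map between irreducible varieties of the same dimension
is birational.

\section{Associated sextuples}\label{sec:six}

\subsection{The varieties $X_k$}

\begin{defn}
A \emph{sextuple} $\xi=(a_i,b_i)$ consists of two $3$-dimensional vector
spaces $A$ and $B$, vectors $a_1,\dots,a_6$ spanning $A$, and vectors
$b_1,\dots,b_6$ spanning $B$, such that
\begin{equation}\label{eq:gale}
\sum_{i=1}^6 a_i\otimes b_i=0 .
\end{equation}
It is \emph{in general position} if no three of the $a_i$ are linearly
dependent, no conic of $\mP(A)$ contains all the points $[a_i]$, and the
same holds for the $b_i$.
\end{defn}

Evaluation at the $a_i$ embeds $A^*$ as a subspace $W\subset\mC^6$.
Equation (\ref{eq:gale}) says that evaluation at the $b_i$ identifies
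$B^*$ with the orthogonal $W^\perp$ for the standard bilinear form. Thus
the isomorphism classes of sextuples are the points of $G(3,6)$.

On $G(3,6)$, the group $\fS_6$ acts by renumbering, an involution $\iota$
acts by exchanging $(A,a_i)$ with $(B,b_i)$, and the torus
$\mT:=(\mC^*)^6/\mC^*$ acts by
\[
\lambda\xi:=(\lambda_ia_i,\lambda_i^{-1}b_i).
\]
Note that $\iota\lambda=\lambda^{-1}\iota$. Let $\mT[k]$ be the
$k$-torsion subgroup of $\mT$. Then
\[
X_k:=G(3,6)\big/\bigl(\mT[k]\rtimes(\fS_6\times\langle\iota\rangle)\bigr)
\]
is an irreducible variety of dimension $9$.

Let $N(\xi)\subset A\otimes B$ be the span of the tensors
$a_i\otimes b_i$, and let $\Sigma\subset\mP(A\otimes B)$ be the Segre
variety, which has dimension $4$ and degree $6$.

\begin{lem}\label{segre}
Fix $A$ and $B$. For sextuples $\xi$ in general position, the following
hold.
\begin{enumerate}[$(1)$]
\item $\dim N(\xi)=5$, and $\mP(N(\xi))$ meets $\Sigma$ transversally,
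exactly in the six points $[a_i\otimes b_i]$.
\item $N(\xi)$ determines the class of $\xi$ up to $\mT\rtimes\fS_6$.
\item The spaces $N(\xi)$ form an open subset of $G(5,A\otimes B)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $n=\sum c_i\,a_i\otimes b_i$ has rank at most one. Then there
are independent $\ell_1,\ell_2\in A^*$ with $\sum_i c_i\ell_k(a_i)b_i=0$
for $k=1,2$. The space of linear relations among the $b_i$ is $W$, so
there are $m_1,m_2\in A^*$ with $c_i\ell_k(a_i)=m_k(a_i)$ for all $i$. The
quadratic form $\ell_1m_2-\ell_2m_1$ vanishes at every $a_i$, hence is
zero. So $m_k=c\,\ell_k$ for a constant $c$, and $c_i=c$ unless
$\ell_1(a_i)=\ell_2(a_i)=0$, which happens for at most one $i$. Therefore
$n$ is a multiple of some $a_i\otimes b_i$, and $n=0$ only if all the
$c_i$ are equal. This proves (1), the transversality following from
B\'ezout's theorem.

By (1), a second sextuple with the same space $N$ has the form
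$(\lambda_ia_i,\mu_ib_i)$ after renumbering, and $\lambda_i\mu_i$ does not
depend on $i$. A scalar automorphism of $B$ makes this constant $1$, which
gives (2).

Consider the following open conditions on $N\in G(5,A\otimes B)$: the
space $\mP(N)$ meets $\Sigma$ transversally in six points, any five of
them are independent, and both projections of the six points are in
general position. They hold for $N(\xi)$. Conversely, they imply that the
six tensors satisfy a relation with nonzero coefficients, which we can
rescale to (\ref{eq:gale}). This proves (3).
\end{proof}

\begin{expl}[The icosahedral sextuple]\label{ico}
Let $\fA_5$ act on $\mR^6$ by the signed permutation matrices induced from
the nontrivial linear character of a dihedral subgroup of order $10$. This
representation is the orthogonal sum of the two non-isomorphic
$3$-dimensional irreducible representations. Let $A$ and $B$ be their
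complexifications, and let $a_i$ and $b_i$ be the two components of the
$i$-th basis vector. We obtain a sextuple $\xi_0$, and $\fA_5$ permutes
the pairs $\pm(a_i,b_i)$.

The vectors $\pm a_i$ are the vertices of a regular icosahedron, and so
are the $\pm b_i$. No three of the six diagonals are coplanar, and the
quadric cone through five of them is a circular cone whose axis is the
sixth. Hence $\xi_0$ is in general position. By the character table,
$A\otimes B=R_4\oplus R_5$, where $R_4=\{x\in\mC^5\mid\sum x_i=0\}$ and
$R_5$ are the irreducible representations of dimensions $4$ and $5$. Thus
$N(\xi_0)=R_5$.
\end{expl}

\subsection{$X_2$ is birational to $X_4$}

For $\xi$ in general position, we define $h(\xi)=(h_1:\dots:h_6)\in\mT$ by
\[
h_i:=(-1)^i\prod_{j<k,\ \ j,k\neq i}\det(a_i,a_j,a_k).
\]

\begin{lem}\label{weight}
The map $h$ is $\fS_6$-equivariant, and
\[
h(\lambda\xi)=\lambda^6h(\xi),\qquad h(\iota\xi)=h(\xi)^{-1}.
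\]
\end{lem}

\begin{proof}
A transposition $\sigma=(r,r+1)$ changes each $h_i$ into
$-h_{\sigma(i)}$, so $h$ is equivariant. The first formula holds because
$h_i$ has degree $10$ in $a_i$ and degree $4$ in every other $a_j$.

Up to signs and a common factor, the Pl\"ucker coordinates of $W^\perp$
are the complementary Pl\"ucker coordinates of $W$. So, up to sign and a
common factor, $h_i(\xi)h_i(\iota\xi)$ is the product of all twenty
Pl\"ucker coordinates of $W$. Thus $h(\xi)h(\iota\xi)$ lies in the finite
group $\mT[2]$ and does not depend on $\xi$. By equivariance it is fixed
by $\fS_6$, and the only such element of $\mT$ is $1$.
\end{proof}

\begin{prop}\label{X2X4}
$X_2$ is birational to $X_4$.
\end{prop}

\begin{proof}
Consider the two rules
\[
\xi\mapsto\lambda\xi,\ \text{ where }\lambda^4h(\xi)=1,
\qquad\quad
\xi'\mapsto\mu\xi',\ \text{ where }\mu^2h(\xi')=1 .
\]
In the first, $\lambda$ is unique up to $\mT[4]$, and $h$ is invariant
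under $\mT[2]$. In the second, $\mu$ is unique up to $\mT[2]$. If $\xi'$
is replaced by $\zeta\xi'$ with $\zeta\in\mT[4]$, then we can replace
$\mu$ by $\zeta^{-3}\mu$, and the result changes by
$\zeta^{-2}\in\mT[2]$. By Lemma \ref{weight}, both rules commute with
$\fS_6$ and $\iota$. So they define rational maps
$X_2\dashrightarrow X_4$ and $X_4\dashrightarrow X_2$. These are inverse
to each other, since $\xi'=\lambda\xi$ and $\mu=\lambda^{-1}$ give
$\mu^2h(\xi')=\lambda^4h(\xi)$.
\end{proof}

\section{The spin curve of a sextuple}\label{sec:spin}

Let $\xi$ be a sextuple in general position. By Lemma \ref{segre}, the
space of bilinear forms
\[
T:=N(\xi)^\perp=\{t\in A^*\otimes B^*\mid t(a_i,b_i)=0\text{ for all }i\}
\]
has dimension $4$. Our curve will lie in $\mP(T)\simeq\mP^3$.

\subsection{Two dual bases}

Choose volume forms on $A$ and $B$, and use them to identify
$\bigwedge^2A^*=A$ and $\bigwedge^2B^*=B$. For $s,t\in T$, the linear
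forms $s(\cdot,b_i)$ and $t(\cdot,b_i)$ vanish at $a_i$, so their wedge
product is a multiple of $a_i$. The same applies with $A$ and $B$
exchanged. Hence we can define
$\omega_i,\omega_i'\in\bigwedge^2T^*$ by
\[
s(\cdot,b_i)\wedge t(\cdot,b_i)=\omega_i(s,t)\,a_i,\qquad
s(a_i,\cdot)\wedge t(a_i,\cdot)=\omega'_i(s,t)\,b_i .
\]
(These represent the twelve lines of a double six on the surface
$\det t=0$.)

\begin{lem}\label{dual}
There is a nonzero $\Omega\in\bigwedge^4T^*$ such that
$\omega_i\wedge\omega'_i=\Omega$ for all $i$, and
$\omega_i\wedge\omega_j'=0$ for $i\neq j$. Moreover, the cubic form $\det$
is not identically zero on $T$.
\end{lem}

\begin{proof}
After renumbering, it suffices to treat the indices $1,2,3$. We take
$a_1,a_2,a_3$ and $b_1,b_2,b_3$ as bases, and we may assume that both have
volume one. Consider the linear forms $t_{jk}:=t(a_j,b_k)$ on $T$; we have
$t_{jj}=0$. For a cyclic permutation $(i,j,k)$ of $(1,2,3)$,
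\[
\omega_i=t_{ji}\wedge t_{ki},\qquad \omega_i'=t_{ij}\wedge t_{ik}.
\]
So $\omega_i$ shares a factor with $\omega'_j$ and with $\omega_k'$, and
the corresponding products vanish. Setting
$\eta_{jk}:=t_{jk}\wedge t_{kj}$, we also get
$\omega_i\wedge\omega_i'=\eta_{ij}\wedge\eta_{ki}$. If this were zero,
some nonzero $t\in T$ would vanish on $a_i\otimes B+A\otimes b_i$,
contrary to the transversality in Lemma \ref{segre} (1).

In the $6$-dimensional space of matrices with zero diagonal, $T$ is cut
out by the two linear forms $n:=a_4\otimes b_4$ and $n':=a_5\otimes b_5$.
Two $4$-forms on this space agree on $T$ if and only if their products
with $n\wedge n'$ agree. We have
\[
\eta_{ij}\wedge\eta_{ki}\wedge n\wedge n'
=m_{jk}\;\eta_{12}\wedge\eta_{23}\wedge\eta_{31},\qquad
m_{jk}:=n_{jk}n'_{kj}-n_{kj}n'_{jk}.
\]
Let $P$ and $P'$ be the matrices with columns $a_4,a_5,a_6$ and
$b_4,b_5,b_6$. Equation (\ref{eq:gale}) reads $P\,{}^t\!P'=-I$. Hence
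${}^t\!P'P=-I$, and so $nn'=n'n=0$ as matrices. The diagonal entries of
$nn'-n'n$ are $m_{ij}-m_{ki}$. Therefore $m_{12}=m_{23}=m_{31}$, which
proves the first assertion.

Any two of the six forms $t_{jk}$ with $j\neq k$ occur together as factors
of some $\omega_i\wedge\omega_i'$, so they are independent on $T$. By
unique factorization, $\det t=t_{12}t_{23}t_{31}+t_{13}t_{21}t_{32}$ is
not zero.
\end{proof}

\subsection{Construction of the curve}

We define $\omega\colon\bigwedge^2T\to A$ and
$\omega'\colon\bigwedge^2T\to B$ by
\begin{equation}\label{eq:omega}
\omega(s,t):=\sum_i s(\cdot,b_i)\wedge t(\cdot,b_i),\qquad
\omega'(s,t):=\sum_i s(a_i,\cdot)\wedge t(a_i,\cdot).
\end{equation}
Thus $\omega=\sum\omega_i\otimes a_i$ and
$\omega'=\sum\omega_i'\otimes b_i$. Let
$\Lambda,\Lambda'\subset\bigwedge^2T^*$ be the images of $A^*$ and $B^*$
under the transposed maps. By Lemma \ref{dual}, $(\omega_i)$ and
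$(\omega'_i)$ are dual bases of $\bigwedge^2T^*$ for the wedge product.
In the first basis $\Lambda$ is $W$, and in the second $\Lambda'$ is
$W^\perp$. Hence $\Lambda$ and $\Lambda'$ are $3$-dimensional and
orthogonal to each other.

Suppose that $\Lambda\cap\Lambda'=0$. Then $\mP(\ker\omega)$ and
$\mP(\ker\omega')$ are disjoint planes, polar to each other with respect
to the Klein quadric $G(2,T)$. They cut $G(2,T)$ in two smooth conics, and
by the Klein correspondence these are the two rulings of a smooth quadric
$Q\subset\mP(T)$. We call the lines $\langle s,t\rangle$ with
$\omega(s,t)=0$ the \emph{first ruling}. We set
\[
C:=Q\cap\{\det t=0\}\subset\mP(T).
\]

\begin{lem}\label{smooth}
For a general $\xi$, we have $\Lambda\cap\Lambda'=0$, the tensor
$\sum b_i\otimes b_i$ is nondegenerate, and $C$ is a smooth canonical
curve of genus $4$.
\end{lem}

\begin{proof}
These conditions are open, so it is enough to check them for $\xi_0$. The
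maps (\ref{eq:omega}) are then $\fA_5$-equivariant. Thus
$\Lambda\simeq A^*$ and $\Lambda'\simeq B^*$ are non-isomorphic
irreducible representations, and $\Lambda\cap\Lambda'=0$. The tensor
$\sum b_i\otimes b_i$ is real and positive definite.

Since $\fA_5$ has no nontrivial linear character, the equation of $Q$ and
the nonzero cubic $\det$ are invariant forms on $T\simeq R_4$. Up to
scalars, the only invariants of degrees $2$ and $3$ are the power sums. So
$C$ is Bring's curve
\[
\textstyle\sum x_i=\sum x_i^2=\sum x_i^3=0 .
\]
It is smooth: where the Jacobian matrix drops rank, the $x_i$ take at most
two values, and then the first two equations force $x=0$.
\end{proof}

\subsection{The theta characteristic}

Let $\xi$ be general. The first and the second ruling cut out the two
trigonal classes $\delta$ and $\delta'$ of $C$, and
$\delta+\delta'\sim K_C$. Every $t\in C$ has rank exactly two, because the
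determinant is singular at matrices of smaller rank. The kernels
$\{a\mid t(a,\cdot)=0\}$ and $\{b\mid t(\cdot,b)=0\}$ therefore form line
bundles
\[
\sO_C(-L)\subset A\otimes\sO_C,\qquad \sO_C(-M)\subset B\otimes\sO_C .
\]
The map $b\mapsto t(\cdot,b)$ gives an exact sequence on
$Q\simeq\mP^1\times\mP^1$:
\begin{equation}\label{eq:res}
0\to B\otimes\sO_Q(-1,-1)\to A^*\otimes\sO_Q\to\sO_C(L)\to0 .
\end{equation}

\begin{prop}\label{theta}
We have $L-\delta'\sim M-\delta$. This class $\theta$ is a theta
characteristic, and $h^0(C,\theta)=0$.
\end{prop}

\begin{proof}
For $t\in C$, let $\mP(E_t)$ be the line of the first ruling through $t$.
The spaces $E_t$ form a bundle $E$ of rank two on $C$. Its determinant is
$\sO_C(-2\delta)$, since the ruling is a conic in $G(2,T)$. Hence
$E/\sO_C(-1)\simeq\sO_C(\delta'-\delta)$.

Let $s\in E_t$, and let $a\neq0$ satisfy $t(a,\cdot)=0$. Contracting the
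equation $\omega(s,t)=0$ in $\bigwedge^2A^*$ with $a$, we obtain
\[
t(\cdot,b)=0,\qquad\text{where } b:=\sum_i s(a,b_i)\,b_i .
\]
If $s\in\mC t$, then $b=0$. If $s\notin\mC t$, then $s(a,\cdot)\neq0$, for
otherwise $C$ would contain the line $\mP(E_t)$; thus $b\neq0$, as
$\sum b_i\otimes b_i$ is nondegenerate. So $a\otimes s\mapsto b$ is an
isomorphism $\sO_C(-L+\delta'-\delta)\to\sO_C(-M)$. This is the first
assertion.

The adjugate of $t$ is quadratic in $t$ and spans the tensor product of
the two kernels. Therefore $L+M\sim2K_C$, and
$2\theta\sim L+M-\delta-\delta'\sim K_C$. Finally, twisting (\ref{eq:res})
resolves $\sO_C(\theta)$ by sums of copies of $\sO_Q(-1,-2)$ and
$\sO_Q(0,-1)$. These have no cohomology, so $h^0(C,\theta)=0$.
\end{proof}

\subsection{$X_2$ is birational to $\sS_4^+$}

\begin{prop}\label{X2S}
The assignment $\xi\mapsto(C,\theta)$ induces a birational map
$X_2\dashrightarrow\sS_4^+$.
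\end{prop}

\begin{proof}
The construction works in families over an open subset of $G(3,6)$. The
space $T$ and the maps (\ref{eq:omega}) do not change when we renumber the
pairs $(a_i,b_i)$ or change their signs. The involution $\iota$ exchanges
$\delta$ with $\delta'$ and $L$ with $M$, so it preserves $\theta$. Thus
we have a rational map $X_2\dashrightarrow\sS_4^+$. Both varieties are
irreducible of dimension $9$, so it suffices to prove generic injectivity.

Suppose that general sextuples $\xi$ and $\bar\xi$ give isomorphic spin
curves. After applying $\iota$ if necessary, the isomorphism respects
$\delta$ and $\delta'$, and hence $L\sim\theta+\delta'$. We have
$T^*=H^0(K_C)$, and (\ref{eq:res}) gives
\[
A^*=H^0(L),\qquad B=\ker\bigl(A^*\otimes T^*\to H^0(L+K_C)\bigr).
\]
The inclusion $B\subset A^*\otimes T^*$ is the same tensor as the
inclusion $T\subset A^*\otimes B^*$. So we may assume that $\xi$ and
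$\bar\xi$ have the same spaces $A$, $B$, $T$, the same curve
$C\subset\mP(T)$, and the same first ruling. As this ruling spans
$\ker\omega$, they also have the same $\Lambda$.

By Lemma \ref{segre} (2), we may assume that $\bar\xi=\lambda\xi$ with
$\lambda\in\mT$. By (\ref{eq:omega}), the map $\omega$ of $\bar\xi$ is
$\sum\lambda_i^{-2}\omega_i\otimes a_i$. Since the $\omega_i$ are a basis,
the equality of the spaces $\Lambda$ means that $\lambda^{-2}W=W$. In
other words, some automorphism of $A$ sends each $a_i$ to
$\lambda_i^{-2}a_i$. It fixes four points of $\mP(A)$ in general position,
so it is a scalar. Hence $\lambda\in\mT[2]$.
\end{proof}

\section{Proof of the rationality}\label{sec:rat}

\subsection{$\sM_4$ is birational to $X_4$}

Let $U$ and $V$ be $2$-dimensional vector spaces. We regard a form $F$ of
bidegree $(3,3)$ on $\mP(U)\times\mP(V)$ as a bilinear form on
$S^3U\times S^3V$. A general canonical curve of genus $4$ lies on a unique
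quadric, which is smooth. Therefore $\sM_4$ is birational to the quotient
of the projective space of such forms by $\Aut(\mP(U)\times\mP(V))$.

Set $A:=S^2U$ and $B:=S^2V$. Let $N_F$ be the kernel of the linear map
\[
A\otimes B\to U^*\otimes V^*,\qquad
a\otimes b\mapsto\bigl((u,v)\mapsto F(au,bv)\bigr).
\]

\begin{lem}\label{NF}
For a general $F$, we have $N_F=N(\xi)$ for a sextuple $\xi$ in general
position.
\end{lem}

\begin{proof}
We always have $\dim N_F\geq5$, so by Lemma \ref{segre} (3) one example is
enough. Let $U$ and $V$ be the two $2$-dimensional irreducible
representations of the binary icosahedral group. Their symmetric squares
are the representations $A$ and $B$ of Example \ref{ico}. Their symmetric
cubes are self-dual and isomorphic to each other, so there is an invariant
$F\neq0$. Then $N_F$ is a proper subrepresentation of $R_4\oplus R_5$ of
dimension at least $5$. Hence $N_F=R_5=N(\xi_0)$.
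\end{proof}

Let $x,y$ be a basis of $U$. For $a=px^2+qxy+ry^2$, the $2$-dimensional
subspace $aU\subset S^3U$ has Pl\"ucker coordinates
\[
(p^2,\ pq,\ pr,\ q^2-pr,\ qr,\ r^2).
\]
So $a^2\mapsto ax\wedge ay$ identifies $S^2A$ with $\bigwedge^2S^3U$, and
the Veronese surface $Z:=\{[a^2]\}=\{aU\}$ lies on the Klein quadric
$G_U:=G(2,S^3U)\subset\mP(S^2A)$. Similarly we have
$G_V\subset\mP(S^2B)$.

For a nondegenerate $F$, taking $F$-orthogonals is an isomorphism
$G_U\to G_V$, which determines $F$ up to a scalar. It is induced by a
linear isomorphism
\[
\phi_F\colon S^2A\to S^2B,
\]
unique up to a scalar. We obtain a second Veronese surface
\[
Z_F:=\{[\phi_F^{-1}(b^2)]\}=\{(bV)^\perp\}\subset G_U .
\]

\begin{lem}\label{unique}
For a general $F$, the only quadric containing $Z\cup Z_F$ is $G_U$.
\end{lem}

\begin{proof}
By semicontinuity, one nondegenerate example is enough. Take $V=U$, and
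let $F$ be the $\SL(U)$-invariant pairing on $S^3U$. The quadratic forms
vanishing on $Z$ form the representation $S^2A\simeq S^4U\oplus\mC$, whose
trivial summand is the equation of $G_U$. Those which also vanish on $Z_F$
form a subrepresentation containing this summand. It is proper, because
$Z$ is cut out by quadrics and the point
$(xyU)^\perp=\langle x^3,y^3\rangle$ of $Z_F$ is not on $Z$. Since $S^4U$
is irreducible, the lemma follows.
\end{proof}

\begin{prop}\label{MX4}
$\sM_4$ is birational to $X_4$.
\end{prop}

\begin{proof}
Let $F$ be general, and choose $\xi$ as in Lemma \ref{NF}. By the
definition of $N_F$, the spaces $a_iU$ and $b_iV$ are $F$-orthogonal. So
\[
\phi_F(a_i^2)=\kappa_i\,b_i^2\qquad\text{with }\kappa_i\in\mC^*.
\]
Replacing $\xi$ by $\lambda\xi$ multiplies $\kappa_i$ by $\lambda_i^4$.
We say that $\xi$ is \emph{adapted} to $F$ if all the $\kappa_i$ are
equal. By Lemma \ref{segre} (2), the classes of adapted sextuples form one
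orbit of $\mT[4]\rtimes\fS_6$. This orbit is unchanged when
$\GL(U)\times\GL(V)$ acts on $F$, and exchanging $U$ with $V$ transforms
it by $\iota$. Thus we have a rational map $\sM_4\dashrightarrow X_4$.
Again it suffices to prove generic injectivity.

Suppose that general forms $F$ and $\bar F$ have the same image. After
exchanging the two factors for $\bar F$ if necessary, some
$(g,g')\in\GL(A)\times\GL(B)$ carries a sextuple adapted to $F$ to one
adapted to $\bar F$. The $a_i^2$ are a basis of $S^2A$, since the $[a_i]$
lie on no conic. Hence, up to a scalar,
\begin{equation}\label{eq:phi}
S^2g'\circ\phi_F=\phi_{\bar F}\circ S^2g .
\end{equation}
It follows that $S^2g$ maps $Z\cup Z_F$ onto $Z\cup Z_{\bar F}$. So $S^2g$
preserves $G_U$ by Lemma \ref{unique}, and then $S^2g'$ preserves $G_V$ by
(\ref{eq:phi}).

Two points $aU$ and $a'U$ are conjugate with respect to $G_U$ if and only
if $aU\cap a'U\neq0$, that is, if and only if $a$ and $a'$ have a common
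factor. For a fixed $a$, such $a'$ fill one line of $\mP(A)$ if $a$ is a
square, and two lines otherwise. Therefore $g$ preserves the conic of
squares, and so it comes from $\GL(U)$. Likewise $g'$ comes from $\GL(V)$.
After transforming $F$ by these two elements, (\ref{eq:phi}) says that
$\phi_F$ and $\phi_{\bar F}$ are proportional. Hence so are $F$ and
$\bar F$.
\end{proof}

\subsection{Rationality of $\sM_4$}

We use two classical facts.

\begin{itemize}
\item \emph{Sylvester's theorem} (\cite[\S9.4.1]{Dol}): a general cubic
form in four variables is the sum of the cubes of five linear forms, any
four of which are independent, and the five cubes are unique up to order.
\item \emph{The no-name lemma} (see \cite{CTS}): if $R$ and $R'$ are
representations of a finite group $\Gamma$ and $R$ is faithful, then
$(R\oplus R')/\Gamma$ is birational to $(R/\Gamma)\times\mA^{\dim R'}$.
\end{itemize}

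\begin{prop}[Shepherd-Barron]\label{M4}
$\sM_4$ is rational.
\end{prop}

\begin{proof}
We work in $\mP^3=\mP(R_4)$, with coordinates $x_1,\dots,x_5$ of sum zero,
and view $\Delta\in S^2R_4$ as a differential operator of order two. A
nondegenerate $\Delta$ is the Laplacian of a nondegenerate quadratic form,
and modulo that form every cubic is congruent to a unique harmonic one.
Hence $\sM_4$ is birational to $\sI/\PGL_4$, where
\[
\sI:=\{([\Delta],[f])\mid \Delta\text{ is nondegenerate},\
\deg f=3,\ \Delta f=0\}.
\]
This is a $\mP^{15}$-bundle over an open subset of $\mP^9=\mP(S^2R_4)$.
For a general $\Delta$, set
\[
f_\Delta:=\sum_{i=1}^5\frac{x_i^3}{\Delta(x_i^2)} .
\]
Since $\Delta(x_i^3)=3\Delta(x_i^2)\,x_i$, we have
$\Delta f_\Delta=3\sum x_i=0$. So $\Delta\mapsto([\Delta],[f_\Delta])$ is
an $\fS_5$-equivariant rational section of $\sI\to\mP^9$.

The $x_i^2$ are linearly independent, so the five coefficients of
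$f_\Delta$ are general. By Sylvester's theorem, an element of $\PGL_4$
which carries $[f_\Delta]$ to some $[f_{\Delta'}]$ permutes the five
planes $x_i=0$, and hence belongs to $\fS_5$. Thus the translates of the
section fill a subset of dimension $15+9=\dim\sI$, and $\sI/\PGL_4$ is
birational to $\mP^9/\fS_5$.

The $x_i^2$ span the permutation representation, so
$S^2R_4\simeq\mC\oplus R_4\oplus R'$ with $\dim R'=5$. Hence $\mP^9$ has
the invariant affine chart $R_4\oplus R'$. By the no-name lemma,
$\mP^9/\fS_5$ is birational to $(R_4/\fS_5)\times\mA^5\simeq\mA^9$.
\end{proof}

\subsection{Rationality of $\sS_4^+$}

\begin{proof}[Proof of Theorem $\ref{main}$]
By Propositions \ref{X2S}, \ref{X2X4} and \ref{MX4}, the varieties
$\sS_4^+$, $X_2$, $X_4$ and $\sM_4$ are birational to one another. The
last one is rational by Proposition \ref{M4}.
\end{proof}

\begin{rem}
A general sextuple modulo $\mT[2]\rtimes\fS_6$ amounts to the six
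unordered points $[a_i]$ together with the dual conic $\sum a_i^2$. So
Proposition \ref{X2S} also yields a description of a double cover of
$\sS_4^+$ by a conic and six points, as in \cite{TZ}. Forgetting the conic
fibers this cover in spaces $\mP^5$.

The last step of the arXiv version of \cite{TZ} (\S4.5 there) relies on a
divisor which cuts a hyperplane on each of these fibers. We have not
followed that route, for the following reason. The divisor in question
expresses that some two of the six points are conjugate with respect to
the conic, so it cuts fifteen hyperplanes. More generally, if an
$\SL_3$-invariant has degree $d$ in each point and degree $e$ in the
conic, then the action of the center gives $6d\equiv2e\pmod3$, which
excludes $e=1$. We have not seen the journal version of \cite{TZ}, and
nothing above depends on this remark.
\end{rem}

\end{document}
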